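\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pp}{\tfrac{\pi}{2}}

\title{Nondegeneracy and Uniqueness of Isoparametric\\ Shrinking Doughnuts with Large Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an isoparametric hypersurface $M\subset S^n$ with large multiplicities generates exactly one embedded self-shrinking doughnut $S^1\times M$ in $\R^{n+1}$. In particular, McGrath's bi-rotational doughnuts are unique in all sufficiently high dimensions. If $M$ has at least three distinct principal curvatures, the result holds for all but finitely many types. The multiplicities need not be equal, and the profile curve is not assumed to be convex or symmetric. We first obtain \emph{a priori} bounds on all embedded profile curves, uniformly in the dimension. We then show that no limit of these curves has $1$ as a Floquet multiplier, and a counting argument gives uniqueness. The threshold on the multiplicities is not explicit.
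\end{abstract}

\begin{center}
{\bf\small Key words.}
{\small Mean Curvature Flow $\cdot$ Self-Shrinkers $\cdot$ Isoparametric Hypersurfaces\\ Closed Geodesics $\cdot$ Floquet Multipliers}
\end{center}

\section{Introduction}

In \cite{Ang} Angenent considered hypersurfaces of $\R^{n+1}$ that shrink homothetically under mean curvature flow. After scaling, these \emph{self-shrinkers} solve
\begin{equation}\label{eq:shrinker}
H=\langle \mathbf x,\nu\rangle ,
\end{equation}
and he found an embedded solution of revolution diffeomorphic to $S^1\times S^{n-1}$.

The same ansatz can be made with any closed connected isoparametric hypersurface $M\subset S^n$. Such a hypersurface has $g\in\{1,2,3,4,6\}$ distinct principal curvatures. Their multiplicities alternate between two values $m_1\le m_2$, and $n-1=g(m_1+m_2)/2$. We call $(g,m_1,m_2)$ the \emph{type} of $M$. The parallel hypersurfaces $M_\varphi$, $0<\varphi<\pi/g$, have volume proportional to $\sin^{m_1}(g\varphi/2)\cos^{m_2}(g\varphi/2)$. If $g\in\{3,6\}$ then $m_2\le 8$, whereas $g=2$ and $g=4$ each give infinitely many types (see \cite{CR} for these facts).

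\begin{definition}
A \emph{doughnut generated by $M$} is a solution of \eqref{eq:shrinker} of the form $\bigcup_{(\rho,\varphi)\in\gamma}\rho M_\varphi$, where the \emph{profile} $\gamma$ is a smooth simple closed curve in the sector $\rho>0$, $0<\varphi<\pi/g$.
\end{definition}

Angenent's example has $g=1$. For $g=2$, the doughnuts are the closed connected embedded $O(m_1+1)\times O(m_2+1)$-invariant self-shrinkers that contain no singular orbit. McGrath \cite{McG} constructed one when $g=2$ and $m_1=m_2$, and Riedler \cite{Rie} did so for every $g$ when $m_1=m_2$. Among the open problems in \cite{DLN}, Drugan, Lee and Nguyen ask whether any uniqueness result holds for closed bi-rotational self-shrinkers. For doughnuts, and for general $g$, the question reads as follows.

\begin{problem}\label{prob}
Does $M$ generate at most one doughnut?
\end{problem}

We recall what is known. For $g=1$, uniqueness was conjectured by Kleene and M{\o}ller \cite{KM}, and compactness and finiteness theorems were obtained in \cite{Mra,MMM}. That conjecture was recently proved by Perdomo and Wei \cite{PW}. See also Duan \cite{Duan} for $n=2$ and Peng \cite{Peng} for symmetric profiles. Similar results for minimal hypertori in spheres appear in \cite{Per,CLW}. In all of these uniqueness theorems the profile equation has a reflection symmetry, which is absent here when $m_1\neq m_2$. We know of no earlier answer to Problem \ref{prob} for any type with $g\ge2$. We prove the following.

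\begin{theorem}\label{thm:main}
There is an integer $m_0$ such that $M$ generates exactly one doughnut whenever
\begin{enumerate}
\item[(1)] $g=2$ and $m_1\ge m_0$, or
\item[(2)] $g\ge3$ and $m_2\ge m_0$.
\end{enumerate}
Its profile is a nondegenerate closed geodesic of Morse index $3$.
\end{theorem}

Thus all but finitely many of the examples of McGrath and Riedler are unique, and Problem \ref{prob} is settled for all but finitely many types with $g\geq 3$. We do not settle it for every type. The cases that remain are described in Section \ref{sec:discussion}.

Our strategy is adapted from the work of Xie \cite{Xie} and of Jaquette, Lessard and Mischaikow \cite{JLM} on Wright's delay equation. They bound every possible periodic solution, use those bounds to control its Floquet multipliers, and deduce uniqueness from a count. A profile is likewise a periodic solution of a differential equation. Our equation is conservative, so its orbits cannot be asymptotically stable. For the count, however, it is enough that $1$ is not a multiplier.

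In Section \ref{sec:planar} we write profiles as closed geodesics in a weighted plane, and identify the limits of these planes as $n\to\infty$. In Section \ref{sec:bounds} we show that simple closed geodesics cannot degenerate in this limit, and we derive pointwise bounds on them in the limit planes. Section \ref{sec:floquet} turns these bounds into control of the multipliers. The count is carried out in Section \ref{sec:count}, and Theorem \ref{thm:main} is proved in Section \ref{sec:discussion}. No step uses a computer.

\section{A planar approach}\label{sec:planar}

By a \emph{plane} we mean a set $\R\times I$, with $I$ an open interval, carrying the metric $e^{-2f}(dx^2+dr^2)$. Here $f=F(x)+U(r)$ is smooth, $F''>0$, $U''>0$, $F'(0)=0$, and $U'(r_0)=0$ for some $r_0\in I$.

A dot denotes differentiation in Euclidean arclength $\ell$. We write the Euclidean unit normal of a curve as $(c,s)=(\cos t,\sin t)$. Geodesics are the solutions of
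\begin{equation}\label{eq:geo}
\dot x=-s,\qquad \dot r=c,\qquad \dot t=\kappa:=F'c+U's .
\end{equation}
The lines $x=0$ and $r=r_0$ are geodesics. On any other geodesic the critical points of $x$ are nondegenerate, with maxima in $x>0$ and minima in $x<0$. The same holds for $r-r_0$. A graph $r(x)$ with inclination $\tau=\arctan r'$ is a geodesic if and only if
\begin{equation}\label{eq:graph}
\tau'=F'\tan\tau-U'.
\end{equation}
The linearization of \eqref{eq:geo} for a Euclidean normal displacement $v$ is the Jacobi equation
\begin{equation}\label{eq:jacobi}
Lv:=\ddot v-\dot f\dot v+(\kappa^2+F''c^2+U''s^2)v=0 ,
\end{equation}
and the second variation of length is $-\int v\,Lv\,e^{-f}d\ell$.

\begin{definition}
A closed geodesic is \emph{nondegenerate} if $1$ is not a Floquet multiplier of \eqref{eq:jacobi}. Its \emph{index} is the number of negative eigenvalues of $-L$ on periodic functions.
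\end{definition}

A profile generates a self-shrinker exactly when it is critical for the Gaussian area \cite{Rie}, which is proportional to
\[
\int_\gamma \rho^{n-1}e^{-\rho^2/2}\sin^{m_1}\tfrac{g\varphi}{2}\,\cos^{m_2}\tfrac{g\varphi}{2}\,\sqrt{d\rho^2+\rho^2d\varphi^2}.
\]
Put $\varepsilon=\sqrt{2/(gn)}$, $h=g\varepsilon/2$, $\rho=\sqrt n\,e^{\varepsilon x}$ and $\varphi=\varepsilon r$. Doughnuts then correspond to the simple closed geodesics of the plane with $I=(0,\pi/(2h))$ and
\begin{equation}\label{eq:iso}
F'=\varepsilon n(e^{2\varepsilon x}-1),\qquad U'=h(m_2\tan hr-m_1\cot hr).
\end{equation}

\begin{definition}
For $m\in\{1,2,\dots,\infty\}$ and $\beta\in\{1,2\}$, the \emph{model plane} $\cP(m,\beta)$ has $F=\beta x^2/2$ and
\[
U=\tfrac12r^2-m\log r \ \text{ on } (0,\infty)\quad(m<\infty),\qquad\quad U=r^2\ \text{ on }\R\quad(m=\infty).
\]
Planes $\cP_j$ \emph{converge} to a model plane if $U_j''\ge\frac12$ and, after translations in $r$, the endpoints of $I_j$ tend to those of $I$ and $(F_j',U_j')\to(F',U')$ in $C^\infty_{loc}$.
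\end{definition}

For example, $\cP(m,1)\to\cP(\infty,1)$ as $m\to\infty$, after translation by $\sqrt m$.

\begin{lemma}\label{lem:limit}
Fix $g\in\{2,4\}$, and let $m_2\to\infty$ and $m_1\to m\le\infty$. Then the planes \eqref{eq:iso} converge to $\cP(m,4/g)$.
\end{lemma}

\begin{proof}
We have $F''=(4/g)e^{2\varepsilon x}$ and $h^2(m_1+m_2)=(n-1)/n$. Hence
\[
U''=h^2(m_2\sec^2hr+m_1\csc^2hr)\ge\tfrac12 .
\]
If $m<\infty$, then $h^2m_2\to1$ and $U'\to r-m/r$.

If $m=\infty$, we translate by $r_0$. Since $\sin^2hr_0=m_1/(m_1+m_2)$, we have $U''(r_0)=2(n-1)/n$, $h/\sin hr_0\le m_1^{-1/2}$ and $h/\cos hr_0\le m_2^{-1/2}$. Therefore both ends of $I$ recede from $r_0$, and $U''(r_0+\cdot)\to2$ in $C^\infty_{loc}$.
\end{proof}

We use two known classifications, restated in this language.

\begin{theorem}[See \cite{AL}]\label{thm:AL}
The only simple closed geodesic of $\cP(\infty,2)$ is the circle $x^2+r^2=\frac12$.
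\end{theorem}

\begin{theorem}[See \cite{Ang} and {\cite[Theorem 1.2]{PW}}]\label{thm:PW}
For each integer $m\ge1$, the plane $\cP(m,1)$ has exactly one simple closed geodesic. It is the profile of Angenent's doughnut in $\R^{m+2}$.
\end{theorem}

\section{Initial Bounds on Simple Closed Geodesics}\label{sec:bounds}

We first give bounds that are uniform along a convergent sequence of planes. The next lemma says that two strands of an embedded geodesic cannot merge. The idea of extracting a positive Jacobi field from merging sheets is standard in compactness theory for minimal surfaces and self-shrinkers (see \cite{CM}).

\begin{lemma}\label{lem:collapse}
Let $\cP_j$ converge to a model plane $\cP$, and let $\gamma_j$ be a simple closed geodesic of $\cP_j$. If $P_j,P_j'\in\gamma_j$ tend to the same point of $\cP$, then their Euclidean distance along $\gamma_j$ tends to $0$.
\end{lemma}

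\begin{proof}
Suppose this distance is bounded below along a subsequence. We may assume that the tangent lines at $P_j$ and $P_j'$ converge. Their limits agree, since otherwise $\gamma_j$ would cross itself. Let $\alpha$ be the maximal geodesic of $\cP$ with these limiting data.

Slide $P_j'$ a distance $o(1)$ along $\gamma_j$ onto the normal line through $P_j$, and orient the two strands alike. They are solutions of \eqref{eq:geo} with distinct initial data. Divide their difference by its initial norm. Along a subsequence, its normal component converges locally uniformly to a solution $v\not\equiv0$ of \eqref{eq:jacobi} along $\alpha$. A zero of $v$ would be simple, and would force the strands to cross for large $j$. So we may assume $v>0$.

By \eqref{eq:jacobi}, $v$ is a strictly concave function of the parameter $\int e^f d\ell$. This parameter diverges at an end of $\alpha$ of infinite Euclidean length, because $f$ is bounded below. An end at a finite value $\ell_*$ occurs only if $m<\infty$ and $r\to0$. In that case $e^f\ge r^{-m}\ge|\ell_*-\ell|^{-m}$, and the parameter diverges again. But no positive function on $\R$ is strictly concave.
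\end{proof}

Let $\gamma$ be a simple closed geodesic in any plane, and let $X=\max_\gamma x$. Since $x$ has no minimum in $x\ge0$, the two arcs leaving a point with $x=X$ are graphs $r_-<r_+$ over $[0,X)$. We call the region between them a \emph{lobe}, and $w=r_+-r_-$ its \emph{width}.

\begin{lemma}\label{lem:lobe}
Suppose that $U''\ge\frac12$ on the lobe.
\begin{enumerate}
\item We have $\int_0^XF''w\,dx<2\pi$.
\item If $0\le x_1<x_2<x_3<X$ and $w'(x_1)\le0$, then $\int_{x_1}^{x_2}e^{-F}dx\int_{x_2}^{x_3}e^{F}dx\le2$.
\item If $X>1$ and $F'\le3x$ on $[0,1]$, then $|U'(r_+)|\le7$ somewhere on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the statements in turn.
\begin{enumerate}
\item The lobe is a geodesic bigon. By Gauss--Bonnet, $\iint(F''+U'')\,dx\,dr$ is the sum of its two angles.

\item Put $q=(\tau_--\tau_+)/w$. Then $w'=-\sigma qw$, where $\sigma\ge1$ is a difference quotient of the tangent function. By \eqref{eq:graph},
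\[
q'\ge\sigma q(q+F')+\tfrac12 .
\]
As $q(x_1)\ge0$, the function $\tilde q=qe^{-F}$ is positive on $(x_1,X)$ and satisfies $\tilde q'\ge e^F\tilde q^2+\frac12e^{-F}$ there. Hence $\tilde q(x_2)\ge\frac12\int_{x_1}^{x_2}e^{-F}$ and $1/\tilde q(x_2)\ge\int_{x_2}^{x_3}e^F$.

\item Suppose $U'(r_+)>7$ on $[0,1]$. The angle $\theta=\pp-\tau_+\in(0,\pi)$ satisfies $\theta'=U'-F'\cot\theta>7-3x/\theta$. It therefore stays above $7x/2$, which gives $\theta(1)>\pi$, a contradiction. If $U'(r_+)<-7$ on $[0,1]$, use $\pp+\tau_+$ instead. \qedhere
\end{enumerate}
\end{proof}

The lemma applies equally to the lobes at the minimum of $x$ and, with the variables exchanged, at the extrema of $r$.

\begin{proposition}\label{prop:compact}
Let $\cP_j$ converge to a model plane $\cP$, and let $\gamma_j$ be a simple closed geodesic of $\cP_j$. Then a subsequence converges smoothly, with multiplicity one, to a simple closed geodesic of $\cP$.
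\end{proposition}

\begin{proof}
Suppose $\max_{\gamma_j}x\to\infty$, and let $w_j$ be the width of the corresponding lobe. Fix $\bar x>2$. Since $\int^\infty e^F=\infty$, Lemma \ref{lem:lobe}(2), with $x_2=\bar x+1$ and $x_3$ large, shows that $w_j'>0$ on $[0,\bar x]$ for large $j$. Part (1) then gives $w_j(2)\int_2^{\bar x}F_j''<2\pi$. As $\bar x$ is arbitrary, $w_j\to0$ uniformly on $[0,2]$.

The function $U'$ is unbounded at both ends of $I$, and each $U_j'$ is monotone. So by part (3), the upper graph has a point over $[0,1]$ in a fixed compact subset of $\cP$. Let $P_j$ be reached from that point by moving a small fixed arclength toward the tip of the lobe. Let $P_j'$ be the point of the lower graph with the same abscissa. Then $|P_j-P_j'|\to0$, while both arcs of $\gamma_j$ between these points have length bounded below. This contradicts Lemma \ref{lem:collapse}. The same argument bounds $\min_{\gamma_j}x$.

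Now suppose an extremum of $r$ on $\gamma_j$ tends to an end of $I$. On the bounded range of $x$ we have $F_j''\ge\frac12$ for large $j$. Moreover $\int e^U$ and $\int U''$ diverge at both ends of $I$. Fix a level $r_1$ strictly between $r_0$ and the end in question. The argument of the first paragraph, with the variables exchanged, shows that the width of the lobe at level $r_1$ tends to $0$. Its two boundary points at that level stay in a compact set. One arc between them reaches the tip, and the other reaches the zero of $U_j'$. This again contradicts Lemma \ref{lem:collapse}.

Hence the $\gamma_j$ stay in a compact set. Their curvatures are bounded, so their lengths are bounded below. If the lengths were unbounded, then among points spaced at unit arclength two would be arbitrarily close, contrary to Lemma \ref{lem:collapse}. So a subsequence converges smoothly to a closed geodesic, and the same lemma shows that the limiting parametrization is injective.
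\end{proof}

In the rest of this section we obtain pointwise bounds in $\cP(m,1)$. Write $y=U'$ and $\mu=U''-1$. Thus $y=r-m/r$ and $\mu=m/r^2$ if $m<\infty$, while $y=2r$ and $\mu=1$ if $m=\infty$.

On a graph over $x$ we put $u=r'$, $\sigma=1+u^2$ and $\Psi=xu-y$. Then \eqref{eq:graph} gives
\begin{equation}\label{eq:u}
u'=\sigma\Psi,\qquad \Psi'=xu'-\mu u,\qquad u''=\sigma(2u\Psi^2+xu'-\mu u).
\end{equation}
In particular $\chi=xu'-u$ satisfies
\begin{equation}\label{eq:chi}
\chi'=xu''=x\sigma\big[\chi+u(2\Psi^2+1-\mu)\big].
\end{equation}
On a graph over $r$, oriented upward, we put $p=\tan t$ and $k=dt/dr$. Then
\begin{equation}\label{eq:k}
\frac{dx}{dr}=-p,\qquad k=x+yp,\qquad \frac{dk}{dr}=y(1+p^2)k+\mu p .
\end{equation}

We call a simple closed geodesic an \emph{oval} if it is symmetric under $x\mapsto-x$ and has $\kappa>0$ when oriented counterclockwise. An oval consists of two even graphs $r_-<r_+$ over $(-X,X)$, which meet at two points $(\pm X,R)$. We write $a=r_-(0)$ and $b=r_+(0)$. Its right half is a graph over $[a,b]$, on which $t$ increases from $-\pp$ to $\pp$.

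\begin{lemma}\label{lem:gauss}
Every simple closed geodesic $\gamma$ of $\cP(\infty,1)$ is an oval with $X^2\le\frac32$, and $|\Psi|$ is nondecreasing in $x\ge0$ on its upper graph.
\end{lemma}

\begin{proof}
We proceed in four steps. The first is a one-dimensional form of the two-piece argument in \cite{Bre}.
\begin{enumerate}
\item Suppose $\gamma$ meets the axis $x=0$ more than twice. The crossings are transversal, so the enclosed open region meets the axis in at least two intervals. Join points in different intervals by a shortest path in the closed region. This path is a geodesic lying in the open region \cite[Section 3]{MMM}. It has a subarc with ends on the axis and $x\ne0$ in between. There $Lx=(\kappa^2+s^2)x$, so the variation $v=x$ shortens the path, a contradiction. Hence $\gamma$ consists of two graphs $r_\pm$ over an interval $(X_-,X_+)$ containing $0$.

\item Suppose one of the graphs has a minimum at $x_0\ge0$. There $u=0$, $u'>0$ and $\chi\ge0$. By \eqref{eq:chi} with $\mu=1$, the inequalities $u>0$, $u'>0$ and $\chi\ge0$ hold for all $x>x_0$. By the symmetries $x\mapsto-x$ and $r\mapsto-r$ of the plane, each graph has at most one critical point in $x\ge0$ and at most one in $x\le0$. The number of critical points is odd, so it is one.

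Thus the right arc of $\gamma$ and the mirror image of its left arc are graphs $x_1(r)$ and $x_2(r)$ over a common interval. On each, $t$ runs from $-\pp$ to $\pp$. By \eqref{eq:k}, a critical point of $t$ is a strict minimum if $t>0$ and a strict maximum if $t<0$, and there is none with $t=0$. In view of the boundary values there is none at all, so $\kappa>0$.

\item Since $\Psi_+<0<\Psi_-$, the width $w=r_+-r_-$ satisfies $w''\le\Psi_+-\Psi_-=xw'-2w$. So $G=e^{-x^2/4}w>0$ satisfies $G''+(\frac52-\frac{x^2}4)G\le0$. Consequently $\int\psi'^2\ge\int(\frac52-\frac{x^2}4)\psi^2$ for every $\psi$ with compact support in $(X_-,X_+)$.

If $X_+-X_->\sqrt6$, let $\psi$ be a sine arch on a subinterval of length $\sqrt6$ containing $0$. The mean of $x^2$ with weight $\psi^2$ is at most $\frac64+\frac6{12}=2$. This gives $\pi^2/6\ge2$, which is false. Therefore $(x_1+x_2)^2\le(X_+-X_-)^2\le6$.

\item The difference $t_1-t_2$ vanishes at both ends. At a positive maximum we would have $k_1=k_2=k$ and, by \eqref{eq:k},
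\[
0\ge\frac{d(k_1-k_2)}{dr}=(p_1-p_2)\big[2k^2-k(x_1+x_2)+1\big]>0 .
\]
Exchanging the indices, we get $t_1=t_2$, and so $x_1=x_2$. Hence $\gamma$ is an oval with $X^2\le\frac32$. On its upper graph, Step 2 gives $\Psi'=\chi\le0$ for $x\geq0$. \qedhere
\end{enumerate}
\end{proof}

For finite $m$ we apply the maximum principle to $r\Psi$. Up to sign this is the ratio of the principal curvatures of the doughnut, so the argument is in the spirit of Huisken \cite{Hui}.

\begin{lemma}\label{lem:finite}
Let $m<\infty$. The simple closed geodesic of $\cP(m,1)$ is an oval. For $x\ge0$, the function $|\Psi|$ increases on its upper graph and $r\Psi$ increases on its lower graph. The function $J=kx$ satisfies $0<J<1$ on $(a,b)$, and
\[
X^2\le\tfrac23,\qquad |y(a)|\ge\sqrt{3/2},\qquad y(b)\ge\sqrt{3/2}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:PW} the geodesic is invariant under $x\mapsto-x$. So it meets the axis exactly twice and consists of two even graphs $r_\pm$. From \eqref{eq:u}, the even function $E=r\Psi$ satisfies
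\[
E'=x\sigma E+\frac ur(E-m),\qquad
E''=\Big(x\sigma+\frac{2u}{r}(E+1)\Big)E'+\frac{2u^2}{r^2}(E+1)(m-E),
\]
with $E(0)=m-r(0)^2<m$. If $E(0)<-1$ then $E$ decreases for $x>0$, and if $E(0)=-1$ it is constant. If $E(0)>-1$ then $E$ increases until it reaches $m$. It keeps increasing afterwards by the first equation, because $E\ge m$ means $xu\ge r$. Since $E_\pm\to\mp\infty$ as $x\to X$, we conclude that $E_+<-1$ is decreasing and $E_->-1$ is increasing.

The function $V=r^2-m$ satisfies $xV'-2V=2E$ and $V''=2\sigma(E+1)-2$. Hence, with $\Gamma=V_+-V_->0$,
\begin{equation}\label{eq:Gamma}
\Gamma''\le\min(\sigma_+,\sigma_-)\,(x\Gamma'-2\Gamma)<0,\qquad V_-''\ge xV_-'-2V_- .
\end{equation}
Suppose $V_-(0)>0$. By \eqref{eq:Gamma}, $e^{-x^2/2}(V_-'\Gamma-V_-\Gamma')$ is nondecreasing while $V_-\ge0$. So $V_-/\Gamma$ is nondecreasing on $[0,X)$, and $V_->0$ there. This is impossible, since $V<0$ at the minimum of $r$. The case $V_-(0)=0$ gives the line $r=r_0$. Therefore $E_-(0)=-V_-(0)>0$. It follows that $\Psi_+<0<\Psi_-$, so the geodesic is an oval, and that $|\Psi_+|=|E_+|/r_+$ increases.

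On the right half $J=\kappa x/c$ tends to $1$ at both ends, by l'H\^opital's rule. By \eqref{eq:k},
\[
\frac{dJ}{dr}=y\Big[(1+p^2)(J-1)+1-\frac{px}{r}\Big].
\]
Here $px<r$. This is clear when $p\le0$. On the upper graph it follows from $u=-1/p$ and $(x^2+r_+^2)''=2\sigma(E_++1)<0$. If $J\ge1$ at an interior point with $y\ge0$, then $J$ increases strictly from there up to $r=b$, a contradiction. If $y\le0$ we argue in the same way toward $r=a$. Thus $J<1$.

Since $\frac{d}{dr}(c/x)=s(1-J)/x^2$, we obtain $c/x\ge1/X$. At the two ends this reads $|y(a)|\ge1/X$ and $y(b)\ge1/X$. It also gives $\sigma=1/s^2\ge X^2/(X^2-x^2)$, so that by \eqref{eq:Gamma}
\[
(X^2-x^2)\Gamma''\le X^2(x\Gamma'-2\Gamma).
\]
Integrate by parts over $(-X,X)$. The boundary terms vanish, since $\Gamma(\pm X)=0$ and $\Gamma'=O((X-|x|)^{-1/2})$. We get $-2\int\Gamma\le-3X^2\int\Gamma$, that is, $X^2\le\frac23$.
\end{proof}

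\begin{lemma}\label{lem:R}
For every simple closed geodesic of $\cP(m,1)$ we have $y(R)\ge0$. If $m=\infty$ then $R=0$.
\end{lemma}

\begin{proof}
Suppose $y(R)<0$. For $x>0$ the difference $d=|\tau_-|-|\tau_+|$ satisfies
\[
d'=x(|u_-|-|u_+|)-(y_++y_-),\qquad d(X)=0 .
\]
Near $X$ we have $d'>0$ wherever $d\ge0$, so $d<0$ just to the left of $X$. The ratio $|u_+/u_-|$ is smooth, even and positive. It tends to $1$ at $X$, because $\kappa>0$ there. It therefore has a maximum greater than $1$ at some $x\in[0,X)$.

If $x>0$, then $q=u'/u$ has the same positive value on both graphs, and \eqref{eq:u} gives
\[
u''/u=2q^2u^2/\sigma+\sigma(xq-\mu).
\]
We have $xq\ge\mu_+$ because $|\Psi_+|$ is nondecreasing. Also $\mu_+\le\mu_-$ and $\sigma_+>\sigma_-$. So $u''/u$ is larger on the upper graph, and $(\log|u_+/u_-|)''>0$. If $x=0$, this second derivative equals $\frac13(2\Psi_+^2-2\Psi_-^2+\mu_--\mu_+)$, which is again positive. Neither is possible at a maximum.

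For $m=\infty$, apply the result also to the image of the geodesic under $r\mapsto-r$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $m<\infty$. On the lower graph, $\Psi>\frac78$ and $\mu-1\le\frac32\Psi^2$. At its points with $y\ge0$ we also have $\Psi\ge y$ and $R-r\le2/\Psi$.
\end{lemma}

\begin{proof}
Let $\Psi_0=|y(a)|$ and $E_0=a\Psi_0=m-a^2$. By Lemma \ref{lem:finite}, $E_0^2\ge\frac32a^2\ge\frac32(1-E_0)$, so $r\Psi\ge E_0>\frac23$. Since $\Psi\ge-y=r(\mu-1)$, we get $\Psi^2\ge\frac23(\mu-1)$.

Now \eqref{eq:chi} shows that $\chi\ge0$ for $x\geq0$. So $Z=xu=\Psi+y$ satisfies $dZ/dr=1+xu'/u\ge2$, and $Z\ge2(r-a)$. Therefore
\[
\Psi\ge r+\frac mr-2a\ge2(\sqrt m-a)=\Psi_0+2\sqrt m-\sqrt{\Psi_0^2+4m}.
\]
The last expression increases in $\Psi_0$ and in $m$, so it is at least $\sqrt{3/2}+2-\sqrt{11/2}>\frac78$.

For $r\le m/a$ we have $Z-2y\ge2(m/r-a)\ge0$. For $r\ge m/a$ we have $y\ge\Psi_0$ and $\mu<1$. Moreover $dZ/dr\ge1+\Psi Z$. So at a zero of $Z-2y$ in this range,
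\[
\frac{d}{dr}(Z-2y)\ge1+2y^2-2(1+\mu)>0 .
\]
Thus $Z\ge2y$ throughout, that is, $\Psi\ge y$. It follows that $dZ/dr\ge Z^2/2$, and hence $R-r\le2/Z$. Where $y\ge0$, this is at most $2/\Psi$.
\end{proof}

\section{Controlling the Floquet Multipliers}\label{sec:floquet}

We now use the bounds of Section \ref{sec:bounds} to exclude the multiplier $1$. Along any geodesic of $\cP(m,1)$, equation \eqref{eq:geo} gives
\[
\ddot x-\dot f\dot x=-x,\qquad \ddot r-\dot f\dot r=-y,\qquad \dot\kappa-\dot f\kappa=\mu sc .
\]
Hence $Lc=c$ and $Ls=(1+\mu)s$. On an oval, the functions $\phi_1=xc$ and $\phi_2=(r-R)s$ therefore satisfy
\begin{equation}\label{eq:tests}
L\phi_1=2\kappa s^2,\qquad L\phi_2=2\kappa c^2-As,\qquad A:=y+(R-r)(1+\mu).
\end{equation}
The point $(X,R)$ divides the right half of the oval into two \emph{quarters}. Both $\phi_1$ and $\phi_2$ have zero derivative at the ends of each quarter.

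\begin{lemma}\label{lem:ratio}
Along each quarter, traversed from $(X,R)$ to the axis, the ratio $\cR=L\phi_2/L\phi_1$ decreases strictly from $+\infty$ to a finite value.
\end{lemma}

For $m=\infty$ this is immediate, since $R=0$ gives $A=0$ and $\cR=\cot^2t$. For finite $m$ it is verified in Appendix \ref{sec:appendix}.

For finite $m$, the next theorem concerns Angenent's doughnut. Its spectrum was computed numerically for $m=1$ in \cite{BK} and is the subject of the recent preprints \cite{Spec1,Spec2}. We claim no priority for that case, but prove the statement in the form we need.

\begin{theorem}\label{thm:floquet}
Every simple closed geodesic of $\cP(m,1)$, $1\le m\le\infty$, and of $\cP(\infty,2)$ is nondegenerate and has index $3$.
\end{theorem}

\begin{proof}
On the circle of Theorem \ref{thm:AL} we have $L=2\partial_t^2+4$. The eigenvalues of $-L$ are $2j^2-4$ for $j\in\mathbb Z$, which proves the claim for $\cP(\infty,2)$.

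In $\cP(m,1)$ the geodesic is an oval. So the periodic spectrum of $-L$ is the union of the Neumann and Dirichlet spectra on the right half. We treat these in turn.
\begin{enumerate}
\item \emph{The Neumann problem.} On a quarter, $\cS=\phi_2/\phi_1=(r-R)p/x$ increases from $0$ to $\infty$ as we move from $(X,R)$ to the axis. By Lemma \ref{lem:ratio}, $\cS=\cR$ at exactly one point. Let $\theta$ be the common value, and put $\phi=\theta\phi_1-\phi_2$. Then $\phi$ has exactly one interior zero, and at every other interior point
\[
\phi\,L\phi=\phi_1L\phi_1\,(\theta-\cS)(\theta-\cR)<0 .
\]
Let $v$ be the second Neumann eigenfunction of the quarter, with $Lv=-\Lambda v$. On one of its two nodal intervals, say $T$, the function $\phi$ has one sign. Changing signs if necessary, we have $v>0$, $\phi>0$ and $L\phi<0$ inside $T$. In Green's identity on $T$, the boundary term vanishes at the end of the quarter and is nonpositive at the zero of $v$. Thus
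\[
-\Lambda\int_T\phi v\,e^{-f}d\ell\le\int_Tv\,L\phi\,e^{-f}d\ell<0 ,
\]
and $\Lambda>0$. By Neumann bracketing, the third Neumann eigenvalue of the right half is positive.

On the other hand, $Lv=2v$ has a Neumann solution that changes sign. It is $xc+rs$ if $m<\infty$, and $s$ if $m=\infty$. So the first two Neumann eigenvalues are negative.

\item \emph{The Dirichlet problem.} The first eigenvalue is $-1$, with eigenfunction $c$. Suppose $v$ is an independent Dirichlet eigenfunction with eigenvalue $\Lambda\le0$. Use $t$ as the variable, and put
\[
\eta=\cT v:=vs+v_tc=c^2(v/c)_t\not\equiv0 .
\]
Then $\eta_t=(v+v_{tt})c$ and $Lv=\kappa^2\eta_t/c+\mu s\eta+v$. Applying $\cT$ gives
\[
\tilde L\eta:=\cT\big(\kappa^2\eta_t/c+\mu s\eta\big)+\eta=-\Lambda\eta ,
\]
where $\tilde L$ has leading coefficient $\kappa^2>0$.

Let $\eta_0=rc/\kappa$ if $m<\infty$, and $\eta_0=c/\kappa$ if $m=\infty$. Using $\kappa_t=\mu sc/\kappa+yc-xs$, we find that $\kappa^2(\eta_0)_t/c+\mu s\eta_0$ equals $c-ry/c$ in the first case and $-y/c$ in the second. In both cases
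\[
\tilde L\eta_0=-(1+2ykp)\,\eta_0=-\big(1+2k(k-x)\big)\eta_0<0 ,
\]
because $x^2<2$.

At the ends $\eta=\eta_t=0$, so $\eta/\eta_0\to0$ there. After multiplying $v$ by a constant, $\eta/\eta_0$ attains the maximum $1$ at an interior point. At that point $0\le-\Lambda\eta=\tilde L\eta\le\tilde L\eta_0<0$, a contradiction.
\end{enumerate}
Altogether there are three negative eigenvalues and no zero eigenvalue.
\end{proof}

\section{A Comprehensive Count}\label{sec:count}

The next theorem combines the two preceding sections. It plays the part that Xie's uniqueness criterion plays in \cite{JLM}.

\begin{theorem}\label{thm:count}
Let $\cP$ be a model plane all of whose simple closed geodesics are nondegenerate. Then their number $N$ is finite. If $\cP_j\to\cP$, then for large $j$ the plane $\cP_j$ has exactly $N$ simple closed geodesics. They are nondegenerate and have the same indices as those of $\cP$.
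\end{theorem}

\begin{proof}
A simple closed geodesic $\gamma$ of $\cP$ is a fixed point of a Poincar\'e map of \eqref{eq:geo}. The eigenvalues of the derivative of this map are the Floquet multipliers of \eqref{eq:jacobi}, so they differ from $1$. Hence $\gamma$ is isolated. Proposition \ref{prop:compact}, applied to the constant sequence $\cP$, shows that $N$ is finite.

By the implicit function theorem, for large $j$ the Poincar\'e map of $\cP_j$ has exactly one fixed point in a fixed neighborhood of each of these $N$ points. The resulting closed geodesics converge smoothly to those of $\cP$. So they are simple, distinct and nondegenerate, and they have the same indices.

Suppose infinitely many $\cP_j$ had a further simple closed geodesic. By Proposition \ref{prop:compact}, a subsequence would converge with multiplicity one to one of the $N$ geodesics of $\cP$. This would give a second fixed point in one of the neighborhoods.
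\end{proof}

\begin{corollary}\label{cor:one}
Each of the planes $\cP(m,1)$, $1\le m\le\infty$, and $\cP(\infty,2)$ has exactly one simple closed geodesic.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:AL} and \ref{thm:PW}, only $\cP(\infty,1)$ remains. By Theorem \ref{thm:floquet}, we may apply Theorem \ref{thm:count} to the sequence $\cP(m,1)\to\cP(\infty,1)$. This gives $N=1$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We can now return to doughnuts.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose no $m_0$ has the stated property. Since $m_2\le8$ when $g\in\{3,6\}$, the conclusion then fails along a sequence of types of one of two kinds:
\[
g=2,\quad m_1\to\infty;\qquad\text{or}\qquad g=4,\quad m_2\to\infty,\quad m_1\to m\le\infty .
\]
By Lemma \ref{lem:limit}, the planes \eqref{eq:iso} converge to $\cP(\infty,2)$ in the first case and to $\cP(m,1)$ in the second. By Theorem \ref{thm:floquet} and Corollary \ref{cor:one}, the limit has exactly one simple closed geodesic, and it is nondegenerate of index $3$. By Theorem \ref{thm:count}, the same is true for all late terms of the sequence, a contradiction.
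\end{proof}

The proof also identifies the shape of the doughnut. In the coordinates $(x,r)$, bi-rotational profiles converge smoothly to a round circle as $m_1\to\infty$. For $g=4$ and fixed $m_1$, the profiles converge to that of Angenent's doughnut in $\R^{m_1+2}$.

The method has two limitations. First, Proposition \ref{prop:compact} is proved by contradiction, so we obtain no value for $m_0$. In particular we say nothing about McGrath's $3$-torus in $\R^4$.

Second, we do not treat $g=2$ with $m_1<m_0$. As $m_2\to\infty$ these planes converge to $\cP(m_1,2)$. There the term $\mu p$ in \eqref{eq:k} becomes $(\mu-1)p$. Its coefficient changes sign, and our maximum principles no longer apply. Proposition \ref{prop:compact} and Theorem \ref{thm:count} do cover these planes. Therefore the following statement, which we have not proved, would extend Theorem \ref{thm:main} to all but finitely many types with $g\ge2$.

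\begin{conjecture}
For each integer $m\ge1$, the plane $\cP(m,2)$ has exactly one simple closed geodesic, and it is nondegenerate.
\end{conjecture}

\appendix

\section{Appendix: Elementary Estimates}\label{sec:appendix}

Here we prove Lemma \ref{lem:ratio} for $m<\infty$. On both quarters $u=-c/s$ and $\kappa=-\Psi s$, so \eqref{eq:tests} gives
\[
\cR=u^2+\frac{\sigma A}{2\Psi}.
\]
This is finite on the axis. It tends to $+\infty$ at $(X,R)$, where $\Psi\sim Xu$.

By \eqref{eq:u} and $J=x\Psi/u$, we have $d\sigma/dr=2\sigma\Psi$ and $d\Psi/dr=\Psi^2+\Psi y+J-\mu$. Also $dA/dr=-2\mu(R-r)/r=-\lambda(A-y)$, where
\[
\lambda=\frac{2\mu}{r(1+\mu)} .
\]
In particular $A\ge A(R)=y(R)\ge0$, by Lemma \ref{lem:R}. With $B=\Psi^2-\Psi y+\mu-J$ we obtain
\[
Q:=\frac{2\Psi^2}{\sigma}\frac{d\cR}{dr}=4\Psi^3+AB-\lambda(A-y)\Psi .
\]
We must show that $Q<0$ on the upper quarter and $Q>0$ on the lower one. We use Lemmas \ref{lem:finite} and \ref{lem:lower} throughout, together with $1/r\le\sqrt\mu$.

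\begin{enumerate}
\item \emph{The upper quarter.} Here $\Psi<0$, $0\le A\le y\le|\Psi|$ and $|\Psi|\ge y(b)>1\ge\mu$. Hence $B\le3\Psi^2$, and $Q\le-|\Psi|^3<0$.

\item \emph{The lower quarter, where $y\ge0$.} Since $\Psi\ge y$ and $3\Psi^2\ge1$,
\[
J=\frac{x^2\Psi}{\Psi+y}\le\frac13+\frac{\Psi-y}{3(\Psi+y)}\le\frac13+\Psi(\Psi-y).
\]
So $B\ge\mu-\frac13$. Moreover $\lambda\le\mu\le1$ and $0\le A-y\le4/\Psi$. Therefore
\[
Q=4\Psi^3+yB+(A-y)(B-\lambda\Psi)\ge4\Psi^3-\frac\Psi3-\frac4\Psi\Big(\frac13+\max\{\Psi-1,0\}\Big).
\]
For $\frac78\le\Psi\le1$ the right side exceeds $2.67-0.34-1.53>0$. For $\Psi\ge1$ it is at least $\frac{11}3\Psi+\frac8{3\Psi}-4>0$.

\item \emph{The lower quarter, where $y<0$.} Here
\[
Q=\Psi\big(4\Psi^2-\lambda|y|\big)+A(B-\lambda\Psi),\qquad \lambda|y|\le2(\mu-1)\le3\Psi^2 .
\]
Put $z=\sqrt\mu>1$. From $|y|\ge z-1/z$ and $\lambda\le2z^3/(1+z^2)$ we get $\lambda-|y|\le z$. As $J<1$,
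\[
B-\lambda\Psi\ge\Psi^2-z\Psi+z^2-1\ge z\Psi-1 .
\]
If $z\Psi\ge1$, then $Q\ge\Psi^3>0$.

Otherwise $\mu<\frac{64}{49}<1.31$, $|y|\le\Psi<1$ and $z\Psi-1>-\frac18$. We have $\sqrt m-r\le|y|/2<\frac12$, and Lemma \ref{lem:lower} at $y=0$ gives $R-\sqrt m\le\frac{16}7$. Hence $A\le(1+\mu)(R-r)<6.5$, and
\[
Q\ge\frac78\Big(\frac{49}{16}-0.62\Big)-\frac{6.5}{8}>0 .
\]
\end{enumerate}
This proves Lemma \ref{lem:ratio}. \qed

\end{document}
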